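# THE EFIMOV EFFECT IN THE NELSON MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three identical particles which attract each other by exchanging the quanta of a massive scalar field. We prove that, at the coupling constant at which two particles begin to bind, three particles have infinitely many bound states, and that their number grows at least at Efimov's universal rate. The result holds if the three-particle binding energy does not exceed the mass of a field quantum. We verify this condition for light quanta.

## 1. INTRODUCTION

In Yukawa's picture of nuclear forces every particle carries a cloud of massive quanta, called mesons, and two particles interact by exchanging them. Replacing the field by a static potential gives a Schrödinger operator with short-range pair interactions. Nelson's model [N] keeps the quantized field and treats the particles non-relativistically. Its one-particle sector is well understood [F, M], but much less is known about several particles near their binding threshold.

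Consider three bosons whose short-range attraction is just too weak to bind two of them. Efimov [E] discovered that they have infinitely many bound states. The number of those with binding energy larger than $z$ grows like $(s_0/2\pi)|\log z|$, where $s_0\approx1.006$ does not depend on the potential. The first proof of the effect is due to Yafaev [Y], and variational proofs were given in [OS, T1]. The logarithmic law was established by Sobolev [S] and Tamura [T2]. Recent papers treat few-body forces in the plane [RS] and internal spectral gaps on a lattice [L]. In all these works the number of particles is fixed. A lattice model whose Fock space is cut off after the two-particle sector was treated in [ALR].

One expects the effect to survive when the force is carried by a quantized field. To our knowledge this has not been proved in any model with an untruncated field. The self-energy and the effective mass are not explicit, the force is retarded and is not a sum of pair potentials, and Galilean invariance is lost. Limits in which the field is replaced by a Yukawa potential [D] cannot decide the question, because the levels concerned lie closer to the threshold than any fixed error.

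In this paper we prove the Efimov effect for the massive Nelson model. Earlier results on binding through a field include the existence of ground states at strong coupling [HS, MS], and at the threshold of binding when a Coulomb repulsion is present [FLS].

Our approach starts from an idea of Hainzl, Vougalter and Vugalter [HVV]. They bound one particle in a critical potential well by cutting off the zero-energy resonance at a large distance and dressing it with a photon cloud. The cloud contains a term proportional to the momentum of the particle, which lowers the kinetic energy. We dress Efimov's three-body wave function in the same way, on infinitely many length scales, using the exact cloud instead of its perturbative approximation. In our problem the resonance is itself produced by the field, so we first have to construct it and determine its shape.

## 2. MAIN RESULTS

We describe $N\le3$ particles by

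$$H_N=\sum_{j=1}^N\big(-\Delta_j-\sqrt\alpha\,\phi(v_{x_j})\big)+H_f+\alpha\sum_{i<j}V(x_i-x_j)\tag{1}$$

on $L^2(\mathbb R^{3N})\otimes\mathcal F$. Here $\mathcal F$ is the symmetric Fock space over $L^2(\mathbb R^3)$, in the position representation. We set $\hbar=c=1$ and take the particle mass to be $\frac12$. The field energy is $H_f=d\Gamma(\omega)$ with $\omega=(\mu^2-\Delta)^{1/2}$ and $\mu>0$. Further, $\phi(f)=a(f)+a^*(f)$ and $v_x=v(\cdot-x)$.

The form factor $v\ge0$ is a non-zero radial Schwartz function. The usual model with ultraviolet cutoff has $v=(2\omega)^{-1/2}\varrho$, with a radial source density $0\le\varrho\in C_0^\infty$. The potential $V\le0$ is bounded, radial and compactly supported. The main case is $V=0$, in which the field is the only source of attraction.

Let $\Omega$ be the vacuum, $\mathcal N$ the number operator, $P_f$ the field momentum, and $\tau_a=e^{-ia\cdot P_f}$. States of total momentum $P$ are functions $\Psi:\mathbb R^{3N}\to\mathcal F$ with

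$$\Psi(x_1+a,\dots,x_N+a)=e^{iP\cdot a}\tau_a\Psi(x).\tag{2}$$

Their norms are integrals over the relative coordinates. On these functions (1) defines a self-adjoint operator $H_N(P)$, whose form domain is given by

$$\|\Psi\|_+^2=\sum_j\|\nabla_j\Psi\|^2+\langle\Psi,(H_f+1)\Psi\rangle<\infty .$$

We put $E_N=\inf\operatorname{spec}H_N(0)$. The operator $H_1(p)$ is equivalent to

$$h(p)=(p-P_f)^2+H_f-\sqrt\alpha\,\phi(v)\quad\text{on }\mathcal F .$$

The operator $h(0)$ has a unique non-negative normalized ground state $\Phi$, and $u_j=\tau_{x_j}\Phi$ is the cloud of a free particle at $x_j$. Clouds are superposed by the bilinear product

$$\Big(\prod_i a^*(f_i)\Omega\Big)\odot\Big(\prod_k a^*(g_k)\Omega\Big)=\prod_i a^*(f_i)\prod_k a^*(g_k)\,\Omega .$$

The critical coupling constant is

$$\alpha_c=\inf\{\alpha\ge0:\ E_2<2E_1\}.$$

Our first result describes two particles at this coupling.

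**THEOREM 1 (Zero-energy resonance of two dressed particles).** *We have $0<\alpha_c<\infty$. For $\alpha=\alpha_c$ we have $E_2=2E_1$, and the equation $H_2w=2E_1w$ has a non-negative weak solution, which is symmetric in $x_1,x_2$ and satisfies (2) with $P=0$. This solution is locally in the form domain, and*

$$\Big\|\,w-\frac{u_1\odot u_2}{|x_1-x_2|}\,\Big\|<\infty .\tag{3}$$

Let $s_0$ be the positive root of Efimov's equation

$$s_0\cosh\frac{\pi s_0}2=\frac8{\sqrt3}\sinh\frac{\pi s_0}6 .\tag{4}$$

Let $n(z)$ be the number of eigenvalues of $H_3(0)$ below $3E_1-z$ on permutation symmetric functions, counted with multiplicity. Using Theorem 1 we construct trial functions which prove the following.

**THEOREM 2 (Efimov effect).** *Let $\alpha=\alpha_c$ and assume that*

$$3E_1-E_3\le\mu .\tag{5}$$

*Then the essential spectrum of $H_3(0)$ begins at $3E_1$, there are infinitely many eigenvalues below $3E_1$, and*

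$$\liminf_{z\downarrow0}\frac{n(z)}{|\log z|}\ge\frac{s_0}{2\pi}.\tag{6}$$

Condition (5) says that three particles cannot bind by emitting a meson. If it fails, the energies near $3E_1$ lie in the continuum formed by a bound triple and a free meson. It holds when the mesons are light compared with the particles.

**COROLLARY.** *Let $V=0$ and $v(y)=\mu^{3/2}v_1(\mu y)$ with $v_1$ fixed. There is $\mu_0>0$ such that for $\mu<\mu_0$ the conclusions of Theorem 2 hold at $\alpha=\alpha_c$. Moreover, for every $k$ there is an interval of couplings below $\alpha_c$ on which two particles do not bind and three particles have at least $k$ bound states.*

**REMARK 1.** The proofs use no expansion in $\alpha$, and the constant in (6) does not depend on $\mu$, $v$ or $V$. We do not prove the upper bound matching (6), and we do not remove the ultraviolet cutoff.

## 3. PROOF OF THEOREM 1

We write $q_N(\Psi)=\int e_N(\Psi)$ for the quadratic form of $A_N=H_N(0)-NE_1$. The energy density is

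$$e_N(\Psi)=\sum_j\|\nabla_j\Psi(x)\|^2+\Big\langle\Psi(x),\Big(H_f-\sqrt\alpha\sum_j\phi(v_{x_j})+\alpha\sum_{i<j}V(x_i-x_j)-NE_1\Big)\Psi(x)\Big\rangle .$$

In this section all constants are uniform for $\alpha$ in bounded sets. The interaction is infinitesimally form bounded. Hence $E_N$ is continuous in $\alpha$, and

$$\|\Psi\|_+^2\le2q_N(\Psi)+C\|\Psi\|^2 .\tag{7}$$

We use the formula [LL, Theorem 7.12]

$$\langle f,(\omega-\mu)f\rangle=\tfrac12\iint K(y-y')|f(y)-f(y')|^2\,dy\,dy',\tag{8}$$

where $K>0$ decays exponentially and is $O(|y|^{-4})$ at the origin.

Let $|\Psi|$ be obtained by taking the modulus of every component of $\Psi$. It satisfies (2) with $P=0$. By (8) and $v\ge0$, its energy is not larger than that of $\Psi$. This gives the well-known inequality (cf. [G])

$$H_N(P)\ge E_N\quad\text{for all }P.\tag{9}$$

Put $\lambda=\|\omega^{-1/2}v\|^2$. Completing the square gives $E_1\ge-\alpha\lambda$. Choose a real normalized $f\in C_0^\infty$ so concentrated that $\|\omega^{-1/2}(v*f^2)\|^2\ge\frac34\lambda$. The product of $f\otimes f$ with the optimal coherent state gives, by (9), $E_2\le2\|\nabla f\|^2-3\alpha\lambda$. Therefore

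$$\alpha_c\lambda\le2\|\nabla f\|^2<\infty .\tag{10}$$

### 3.1. Localization of the field

We use the partition of unity in Fock space of Dereziński and Gérard [DG]. Let $j_0,\dots,j_m$ be smooth non-negative functions of the meson position $y$ and the configuration $x$. We assume that they are invariant under simultaneous translations and that $\sum j_k^2=1$. An isometry $U=U(x):\mathcal F\to\mathcal F^{\otimes(m+1)}$ is defined by

$$U\Omega=\Omega\otimes\dots\otimes\Omega,\qquad Ua^*(f)=\sum_k a_k^*(j_kf)\,U .$$

Attach each particle to one of the factors $1,\dots,m$. Fix $\ell_0\ge1$ larger than the range of $V$. Assume that on the support of $\Psi$, for some $\ell=\ell(x)\ge\ell_0$:

- $j_k=1$ on the ball of radius $\ell/2$ around each particle attached to the factor $k$;
- $|\nabla j|\le C\ell^{-1}$ and $|\nabla_y^2j|\le C\ell^{-2}$, where $\nabla j$ contains all first derivatives in $x$ and $y$.

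Let $\tilde e$ and $\tilde q$ be the energy density and the form of the decoupled system, again with $NE_1$ subtracted. In this system a particle interacts only with its own factor and with the particles attached to it. The factors $1,\dots,m$ carry the field energy $H_f$, and the factor $0$ carries none.

**LEMMA 1.** *Pointwise in $x$,*

$$\tilde e(U\Psi)+\mu\langle\Psi,d\Gamma(j_0^2)\Psi\rangle\le e_N(\Psi)+C\big\langle\Psi,\big[d\Gamma(|\nabla j|^2)+\ell^{-4}(\mathcal N+1)\big]\Psi\big\rangle .\tag{11}$$

*Proof.* Since $\sum_kj_k\nabla j_k=0$, we have $U^*\nabla_xU=0$, and hence

$$\|\nabla_x(U\Psi)\|^2=\|\nabla_x\Psi\|^2+\langle\Psi,d\Gamma(|\nabla_xj|^2)\Psi\rangle .$$

The field energy of the factor $k$ is pulled back by $U$ to $d\Gamma(j_k\omega j_k)$, and $j_0\omega j_0\ge\mu j_0^2$. By (8), the operator $\sum_kj_k\omega j_k-\omega$ has the kernel $\frac12K(y-y')\sum_k(j_k(y)-j_k(y'))^2$, as in [LY]. By Schwarz's inequality and Taylor's formula, it is bounded above by multiplication with $C(|\nabla_yj|^2+\ell^{-4})$.

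The coupling of a particle at $x_i$ to its factor $k$ is pulled back to $\phi(j_kv_{x_i})$. This differs from $\phi(v_{x_i})$ by at most $C\ell^{-4}(\mathcal N+1)$. Particles attached to different factors are outside the range of $V$. ∎

Let $\vartheta$ be smooth and non-decreasing, with $\vartheta=0$ on $[0,1]$ and $\vartheta=\pi/2$ on $[2,\infty)$. The *standard partition* with radius $\ell$ and centers $X_1,\dots,X_m$, at mutual distances at least $4\ell$, is

$$j_k=\cos\vartheta(|y-X_k|/\ell),\qquad j_0=\Big(1-\sum_{k\ge1}j_k^2\Big)^{1/2}.$$

Since $\vartheta'^2\le C\vartheta$, we have $|\nabla j|^2\le C\ell^{-2}j_0\le\delta j_0^2+C_\delta\ell^{-4}$ for every $\delta>0$. For a standard partition, (11) therefore gives

$$\tilde e(U\Psi)+\frac\mu2\langle\Psi,d\Gamma(j_0^2)\Psi\rangle\le e_N(\Psi)+C\ell^{-4}\langle\Psi,(\mathcal N+1)\Psi\rangle .\tag{12}$$

Let $\mathcal N_0$ and $P_0$ be the number and the momentum of the mesons in the factor $0$. Then $U^*\mathcal N_0U=d\Gamma(j_0^2)$, and $\tilde q$ commutes with $\mathcal N_0$ and $P_0$.

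If $m=1$, then $\tilde q$ is the form of $H_N(-P_0)-NE_1$. If $m=2$, with groups of $N_1$ and $N_2$ particles, we take the Fourier transform in the vector joining the groups. Then $\tilde q$ becomes the direct integral of $H_{N_1}(p-P_0)+H_{N_2}(-p)-NE_1$. By (9),

$$\tilde q\ge E_N-NE_1\quad(m=1),\qquad\tilde q\ge E_{N_1}+E_{N_2}-NE_1\quad(m=2).\tag{13}$$

For a standard partition with $m=1$ we also have

$$d\Gamma(j_0^2)\ge1-\Gamma(j_1^2)\ge(1-\Gamma(j_1))^2 .\tag{14}$$

On a bounded set of relative coordinates, $\Gamma(j_1)$ is compact from the form domain into the Hilbert space. This follows from Rellich's theorem, since $H_f$ controls $\mathcal N$ and the $H^{1/2}$-norms in the meson variables.

The next lemma is of HVZ type; compare [M, MS].

**LEMMA 2.** *The essential spectrum of $H_1(0)$ lies in $[E_1+\mu,\infty)$. For $N=2,3$, that of $H_N(0)$ is bounded below by $\min\{E_{N-1}+E_1,\ E_N+\mu\}$.*

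*Proof.* Let $\Psi_n$ be normalized, bounded in $\|\cdot\|_+$ and weakly convergent to zero. Choose a translation invariant partition $\sum_{k=0}^N\eta_k^2=1$ with $|\nabla\eta_k|\le C/\ell$ and the following supports. On the support of $\eta_0$ all distances are at most $10\ell$. On the support of $\eta_k$, $k\ge1$, the particle $k$ is at distance at least $3\ell$ from the others. For $N=1$ take $\eta_0=1$. The IMS localization error is $O(\ell^{-2})$.

To $\eta_k\Psi_n$ we apply (11) with $j_0=0$, $j_1=\cos\vartheta(|y-x_k|/\ell)$ and $j_2=\sin\vartheta(|y-x_k|/\ell)$. By (13), its energy is at least $(E_{N-1}+E_1)\|\eta_k\Psi_n\|^2-C\ell^{-2}$.

To $\eta_0\Psi_n$ we apply (11) with the standard partition of radius $20\ell$ centered at $x_1$. By (13) and (14), its energy is at least

$$(E_N+\mu)\|\eta_0\Psi_n\|^2-\mu\|\Gamma(j_1)\eta_0\Psi_n\|^2-C\ell^{-2}.$$

The middle term tends to zero by compactness. Let $n\to\infty$ and then $\ell\to\infty$. ∎

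### 3.2. The dressed particle

Let $\mathcal S$ be the space of vectors $f\in\mathcal F$ for which all the norms $\|2^{k\mathcal N}(1+d\Gamma(y^2-\Delta_y))^kf\|$ are finite. The following facts are essentially known [F, M]. A lower bound in terms of the gap and the vacuum overlap, like the one below, appears in [P]. We include the short proof.

**LEMMA 3.** *The number $E_1$ is a simple isolated eigenvalue of $h(0)$. For $\alpha>0$ every component of $\Phi$ is strictly positive. Moreover,*

$$h(p)-E_1\ge c\min\{p^2,1\}.\tag{15}$$

*There is $p_0>0$ such that for $|p|\le p_0$ the bottom $E(p)$ of the spectrum of $h(p)$ is a simple eigenvalue with a uniform gap, and*

$$E(p)=E_1+Dp^2+O(p^4),\qquad D>0 .$$

*The normalized eigenvectors $\Phi_p$ with $\langle\Phi,\Phi_p\rangle>0$ form a smooth $\mathcal S$-valued function of $p$. Both $D$ and $\Phi\in\mathcal S$ are continuous in $\alpha$.*

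*Proof.* By Lemma 2, $E_1$ is an isolated eigenvalue. The semigroup of $P_f^2+H_f$ improves positivity in each sector, and $\phi(v)$ preserves positivity and connects neighboring sectors. The Perron–Frobenius theorem gives simplicity and positivity for $\alpha>0$. For $\alpha=0$ we have $\Phi=\Omega$. The gap $\gamma$ and the overlap $Z=\langle\Omega,\Phi\rangle$ are positive and continuous in $\alpha$.

Let $\|\psi\|=1$. In passing from $\psi$ to $|\psi|$, the kinetic energy of the vacuum component is lost entirely. Hence

$$\langle\psi,(h(p)-E_1)\psi\rangle\ge p^2|\langle\Omega,\psi\rangle|^2+\gamma t^2,$$

where $t$ is the distance of $|\psi|$ from $\mathbb C\Phi$. If $t\le Z/4$, then $|\langle\Omega,\psi\rangle|\ge Z/2$. This proves (15). Analytic perturbation theory and rotation invariance give the statements on $E(p)$.

Choose $p_0$ so small that $E(p)-E_1\le\mu/2$. Iterating the pull-through formula gives Fröhlich's expression for the $n$-meson component in momentum space:

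$$\hat\Phi_p^{(n)}(k_1,\dots,k_n)=\frac{\alpha^{n/2}}{\sqrt{n!}}\prod_i\hat v(k_i)\sum_{\pi\in S_n}\langle\Omega,R_n^\pi\cdots R_1^\pi\Phi_p\rangle,$$

$$R_l^\pi=\Big(h\Big(p-\sum_{i\le l}k_{\pi(i)}\Big)+\sum_{i\le l}\omega(k_{\pi(i)})-E(p)\Big)^{-1}.$$

By (9), $\|R_l^\pi\|\le2/(l\mu)$. Since $(p'-P_f)^2\le C(h(p')-E_1+1)$ for all $p'$, each derivative of $R_l^\pi$ in $p$ and $k$ is also $O(1/l)$.

Thus every derivative of fixed order of $\hat\Phi_p^{(n)}$ is bounded by $C^{n+1}(n!)^{-1/2}\prod_iv_*(k_i)$, with $v_*$ rapidly decreasing. This gives the bounds in $\mathcal S$. Continuity in $\alpha$ follows by interpolation. ∎

The product $\odot$ preserves positivity and obeys $\|f\odot g\|\le2\|2^{\mathcal N}f\|\,\|2^{\mathcal N}g\|$. For clouds supported in disjoint sets it is an isometric tensor product. The operators $H_f$, $P_f$ and $a(v)$ act on it as derivations, while $a^*(v)$ may be applied to any one factor. If $f_j$ depends only on $x_j$, it follows that

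$$\begin{aligned}H_N(f_1\odot\dots\odot f_N)={}&\sum_jf_1\odot\dots(H_1f_j)\dots\odot f_N\\&-\sqrt\alpha\sum_{i\ne j}f_1\odot\dots\big(a(v_{x_i})f_j\big)\dots\odot f_N\\&+\alpha\sum_{i<j}V(x_i-x_j)\,f_1\odot\dots\odot f_N .\end{aligned}\tag{16}$$

Fix a smooth radial function $0\le\theta\le1$ with $\theta=1$ on $|y|\le1$ and $\theta=0$ on $|y|\ge2$. Write $\theta_\ell=\theta(\cdot/\ell)$. Applying $\Gamma(\theta_\ell)$ changes a vector of $\mathcal S$ by $O(\ell^{-\infty})$ in each norm of $\mathcal S$.

Suppose now that the $f_j$ are translates to $x_j$ of vectors in $\mathcal S$, and that all distances between the particles exceed $\ell$. Then the last two lines of (16) are $O(\ell^{-\infty})$, and scalar products of such states factorize up to $O(\ell^{-\infty})$.

### 3.3. The resonance

At $\alpha_c$ we have $E_2\ge2E_1$. This follows from continuity if $\alpha_c>0$, and from $E_1=E_2=0$ otherwise. Choose $\alpha_n\to\alpha_c$ for which $\kappa_n^2=2E_1-E_2>0$. Then $\kappa_n\to0$, and $E_2=2E_1$ at $\alpha_c$. Until we pass to the limit, all quantities are taken at $\alpha_n$.

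By Lemma 2, $H_2(0)$ has a ground state $w_n$. We may take it non-negative and symmetric. Put $r=x_1-x_2$ and $\langle r\rangle=(1+r^2)^{1/2}$, and normalize $w_n$ by $\|\langle r\rangle^{-1}w_n\|=1$. For bounded Lipschitz functions $\zeta(r)$,

$$q_2(\zeta w_n)+\kappa_n^2\|\zeta w_n\|^2=2\big\||\nabla\zeta|w_n\big\|^2 .\tag{17}$$

*Step 1: the exterior region.* Let $M_n=\|\langle r\rangle^{-2}w_n\|\le1$. By (7) and (17), $\|\langle r\rangle^{-2}w_n\|_+\le CM_n$.

Put $\zeta_0=1-\theta_{4\ell_0}$. We apply (12) to $\zeta_0w_n$, using the standard partition with centers $x_1,x_2$ and radius $|r|/4$. This gives

$$\tilde q(U\zeta_0w_n)+\frac\mu2\|\mathcal N_0^{1/2}U\zeta_0w_n\|^2\le CM_n^2 .$$

By (13), the part of $U\zeta_0w_n$ with $\mathcal N_0\ge1$ has norm at most $CM_n$. Write the remaining part as $\Omega\otimes(\tau_{x_1}\otimes\tau_{x_2})f_n(r)$, and let $\hat f_n(p)=\int e^{-ip\cdot r}f_n(r)\,dr$. Then

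$$\int\big\langle\hat f_n(p),\big(h(p)\otimes1+1\otimes h(-p)-2E_1\big)\hat f_n(p)\big\rangle\,dp\le CM_n^2 .\tag{18}$$

Hardy's inequality, applied to the low frequencies, gives $\|\langle r\rangle^{-1}f\|^2\le C\int\min\{p^2,1\}\|\hat f\|^2dp$. Together with (15) and (18), this yields $1=\|\langle r\rangle^{-1}w_n\|\le CM_n$. Hence there are $L_0$ and $c>0$, independent of $n$, with

$$\|1_{|r|\le L_0}w_n\|\ge c .\tag{19}$$

Define $a_n(p)=\langle\Phi_p\otimes\Phi_{-p},\hat f_n(p)\rangle$ for $|p|\le p_0$. Lemma 3 and (18) also give

$$\hat f_n(p)=1_{|p|\le p_0}\,a_n(p)\,\Phi_p\otimes\Phi_{-p}+O_{L^2}(1).\tag{20}$$

*Step 2: the limit.* Given $\delta>0$, choose a compactly supported $\zeta$ with $\zeta=1$ on $|r|\le L_0$ and $|\nabla\zeta|\le\delta\langle r\rangle^{-1}$. Apply (12) to $\zeta w_n$ with one center $(x_1+x_2)/2$ and a large radius $\ell$. By (13), (14) and (17),

$$\frac\mu2\|(1-\Gamma(j_1))\zeta w_n\|^2\le2\delta^2+C\ell^{-4}\|\zeta w_n\|_+^2\le3\delta^2$$

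for large $\ell$, uniformly in $n$. The sequence $\Gamma(j_1)\zeta w_n$ is precompact, and $\delta$ is arbitrary. So $1_{|r|\le L_0}w_n$ is precompact.

A subsequence of $w_n$ therefore converges weakly, in the weighted space and locally in the form domain, to a symmetric function $w\ge0$. By (19), $w\ne0$. We have $\|\langle r\rangle^{-1}w\|\le1$. At $\alpha_c$ we also have $q_2(\Psi,w)=0$ for all compactly supported $\Psi$ in the form domain.

In particular $q_2(\zeta w)\le2\delta^2$. At $\alpha=0$, however, Hardy's inequality gives $q_2(\zeta w)\ge\frac14\|\zeta w/|r|\|^2$, which is impossible for small $\delta$. Thus $\alpha_c>0$.

*Step 3: the asymptotics.* For $|p|\le p_0$ consider the dressed plane wave

$$W_p=e^{ip\cdot r}\,\tau_{x_1}\Phi_p\odot\tau_{x_2}\Phi_{-p}.$$

By (16), $(H_2-2E(p))W_p=-\sigma_p$, where $\sigma_p$ and $\nabla_p\sigma_p$ are $O(\langle r\rangle^{-\infty})$. At $p=0$,

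$$\sigma_0=\sqrt\alpha\,\big[u_1\odot a(v_{x_1})u_2+(a(v_{x_2})u_1)\odot u_2\big]-\alpha V\,u_1\odot u_2 .$$

By Lemma 3, every component of $\sigma_0$ is strictly positive.

We have $U^*(\Omega\otimes f\otimes g)=\Gamma(j_1)f\odot\Gamma(j_2)g$. Hence $a_n(p)$ is the scalar product of $w_n$ with a function that differs from $W_p$ by $O(\langle r\rangle^{-\infty})$. So $a_n(p)=\langle W_p,w_n\rangle+O(1)$, where the scalar product is understood as a distribution in $p$.

Now test the equation for $w_n$ against wave packets $\int\psi(p)W_p\,dp$, with $\psi$ smooth and supported in $|p|<p_0$. These packets decay rapidly in $r$, and we obtain

$$\big(2E(p)-2E_1+\kappa_n^2\big)\langle W_p,w_n\rangle=\langle\sigma_p,w_n\rangle=c_n+O(|p|),\qquad c_n=\langle\sigma_0,w_n\rangle .$$

In three dimensions $|p|^{-1}$ is square integrable near zero, and $|p|^{-2}$ is square integrable at infinity. Therefore (20) becomes

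$$\hat f_n(p)=\frac{c_n}{2Dp^2+\kappa_n^2}\,\Phi\otimes\Phi+O_{L^2}(1).$$

Inverting the Fourier transform and applying $U^*$, we find

$$\Big\|\,w_n-\frac{c_n\,e^{-\kappa_n|r|/\sqrt{2D}}}{8\pi D|r|}\,u_1\odot u_2\Big\|\le C .$$

Finally, $c_n\to\langle\sigma_0,w\rangle$. This limit is strictly positive, because $w\ge0$ and $w\neq0$. Passing to the weak limit and multiplying $w$ by a constant gives (3). ∎

## 4. PROOF OF THEOREM 2

From now on $\alpha=\alpha_c$, so that $q_2\ge0$. By Lemma 2 and (5), $H_3(0)$ has no essential spectrum below $3E_1$. We use the coordinates

$$r=x_1-x_2,\qquad\xi=x_3-\tfrac12(x_1+x_2),\qquad\rho^2=|r|^2+\tfrac43|\xi|^2 .$$

The measure $dr\,d\xi$ and the hyperradius $\rho$ are invariant under permutations.

Fix $T>\pi/s_0$. We show that for all large $R$ there is a symmetric state $\Xi_R$, supported in $R<\rho<e^TR$, with

$$q_3(\Xi_R)<-cR^{-2}\|\Xi_R\|^2 .\tag{21}$$

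This implies the theorem. Indeed, the states with $R=R_0e^{kT}$, $k=0,1,\dots$, have disjoint supports, so they are orthogonal both in norm and with respect to $q_3$. The min-max principle gives $n(z)\ge|\log z|/(2T)-C$, and we let $T\downarrow\pi/s_0$. The eigenvalues can accumulate only at $3E_1$, which therefore belongs to the essential spectrum.

### 4.1. Dressing a slowly varying function

Let $\chi^a=-i\,\partial_{p_a}\Phi_p|_{p=0}$ and $\chi_j^a=\tau_{x_j}\chi^a$. These vectors are real. Expanding $h(p)\Phi_p=E(p)\Phi_p$ to second order gives

$$\begin{gathered}(H_1-E_1)\chi_j^a=2\partial_{ja}u_j,\qquad\langle u_j,\chi_j^a\rangle=\langle u_j,\partial_{ja}u_j\rangle=0,\\\delta_{ab}+2\langle u_j,\partial_{ja}\chi_j^b\rangle=D\delta_{ab}.\end{gathered}\tag{22}$$

From now on we apply $\Gamma(\theta_{\sqrt R})$ to $\Phi$ and $\chi^a$, keeping the same notation. This causes errors $O(R^{-\infty})$.

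Let $\mathbf u=u_1\odot\dots\odot u_N$. For $I=(j,a)$, let $\boldsymbol\chi_I$ be the same product with $u_j$ replaced by $\chi_j^a$. For a smooth real translation invariant function $F$ we define

$$JF=F\,\mathbf u+\sum_I(\partial_IF)\,\boldsymbol\chi_I .$$

The second term is the counterpart of the one-photon term in the trial function of [HVV].

Suppose that $F$ vanishes whenever two particles are closer than some fixed distance, and put $F_R(x)=R^{-1}F(x/R)$. Write $\Delta=\sum_j\Delta_j$. By (16) and (22), the terms with one derivative of $F_R$ cancel in $A_NJF_R$, and

$$A_NJF_R=-(\Delta F_R)\mathbf u-2\sum_{I,I'}(\partial_I\partial_{I'}F_R)\,\partial_I\boldsymbol\chi_{I'}-\sum_I(\Delta\partial_IF_R)\boldsymbol\chi_I+O(R^{-\infty}).$$

Using (22) once more, we obtain, uniformly for relative coordinates of size $O(R)$,

$$\begin{gathered}JF_R=F_R\mathbf u+O(R^{-2}),\qquad A_NJF_R=O(R^{-3}),\\\langle\mathbf u,A_NJF_R\rangle=-D\,\Delta F_R+O(R^{-4}).\end{gathered}\tag{23}$$

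Thus the dressing multiplies the kinetic energy by $D$.

### 4.2. Inserting the resonance

Fix a smooth radial function $b$ with $b=0$ for $|r|\le\frac12$ and $b=|r|^{-1}$ for $|r|\ge1$. Put $b_L(r)=L^{-1}b(r/L)$. Let $\varepsilon>0$ be fixed, let $L=\varepsilon R$, and consider the two-particle function $B=Jb_L$.

**LEMMA 4.** *For large $R$ there is a real symmetric two-particle state $G$, supported in $|r|\le2L$, with all mesons within distance $4L$ of $(x_1+x_2)/2$, such that*

$$2q_2(B,G)+q_2(G)\le-2D\|\nabla b_L\|^2+O(R^{-3/2}),\qquad\|G\|_+^2\le C_0L .$$

*The constant $C_0$ does not depend on $\varepsilon$.*

*Proof.* Put $G_0=\theta_L(w-B)$. Since $A_2w=0$, the IMS formula gives

$$2q_2(B,G_0)+q_2(G_0)=\big\langle(2\theta_L-\theta_L^2)(w-B),A_2B\big\rangle+2\big\||\nabla\theta_L|(w-B)\big\|^2 .$$

On $|r|\le2L$, Theorem 1 and (23) give

$$w-B=(|r|^{-1}-b_L)\,\mathbf u+O_{L^2}(1),\qquad A_2B=O_{L^2}(R^{-3/2}).$$

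The function $|r|^{-1}-b_L$ vanishes wherever $\theta_L\ne1$. On functions of $r$ we have $\Delta=2\Delta_r$. By (23), the expression above therefore equals

$$-2D\int(|r|^{-1}-b_L)\,\Delta_rb_L\,dr+O(R^{-3/2})=-2D\|\nabla b_L\|^2+O(R^{-3/2}).$$

In the last step we used $b_L(0)=0$. The same estimates give $\|G_0\|^2\le CL$, with $C$ independent of $\varepsilon$, and $q_2(G_0)=O(R^{-1})$.

Now take the standard partition with center $(x_1+x_2)/2$ and radius $2L$, and set $G=\Gamma(j_1)G_0$. The component of $UG_0$ with $\mathcal N_0=0$ is $\Omega\otimes G$. The other components have non-negative energy by (13). Hence (12) and (7) give $q_2(G)\le q_2(G_0)+O(R^{-3})$.

Furthermore, $\Gamma(j_1)A_2B=A_2B+O(R^{-\infty})$ on the support of $G_0$. So $q_2(B,G)=q_2(B,G_0)+O(R^{-\infty})$. The bound on $\|G\|_+$ follows from (7). ∎

### 4.3. The trial function

Let $F$, $g$ and $\eta$ be given by Lemma 5 in the Appendix, and put $g_R=g(\cdot/R)$. Define

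$$\Xi_R=JF_R+Z_1+Z_2+Z_3,\qquad Z_3=g_R(\xi)\,G(x_1,x_2)\odot u_3,$$

where $Z_1$ and $Z_2$ are obtained from $Z_3$ by permuting the particles. For small $\varepsilon$ the $Z_k$ have disjoint supports. The state $\Xi_R$ is symmetric, is supported in $R<\rho<e^TR$, and satisfies $\|\Xi_R\|^2=O(R^4)$. By (23),

$$q_3(JF_R)=DR^2\sum_j\|\nabla_jF\|^2+O(R).\tag{24}$$

It remains to estimate $2q_3(JF_R,Z_3)+q_3(Z_3)$. For $|r|\le2L$ we have $F_R=g_R(\xi)b_L(r)$, and thus

$$JF_R=g_R\,B\odot u_3+\sum_a(\partial_ag_R)X^a,$$

$$X^a=b_L\big(u_1\odot u_2\odot\chi_3^a-\tfrac12\chi_1^a\odot u_2\odot u_3-\tfrac12u_1\odot\chi_2^a\odot u_3\big).$$

Put $Y'=G\odot u_3$. We have to integrate $e_3(\gamma Y,g_RY')$ for the pairs

$$(\gamma,Y)=\big(g_R,\ (2B+G)\odot u_3\big)\qquad\text{and}\qquad(\gamma,Y)=(\partial_ag_R,\ 2X^a).$$

The product rule gives

$$\begin{aligned}e_3(\gamma Y,g_RY')={}&\gamma g_R\,e_3(Y,Y')+\sum_j\nabla_j\gamma\cdot\nabla_jg_R\,\langle Y,Y'\rangle\\&+\sum_j\big(\gamma\nabla_jg_R\cdot\langle\nabla_jY,Y'\rangle+g_R\nabla_j\gamma\cdot\langle Y,\nabla_jY'\rangle\big).\end{aligned}\tag{25}$$

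On the support of $g_R$ we have $|\xi|\ge cR$, with $c$ independent of $\varepsilon$. For small $\varepsilon$, the mesons of the pair and those of the third particle therefore occupy sets at a distance of order $R$. The product $\odot$ is then a tensor product. The terms of $H_3$ which connect the two sets are $O(R^{-\infty})(\mathcal N+1)$, by the decay of $v$ and $K$.

Up to this error, covariance (2) shows that the coefficients $e_3(Y,Y')$, $\langle Y,Y'\rangle$, $\langle\nabla_jY,Y'\rangle$ and $\langle Y,\nabla_jY'\rangle$ depend only on $r$. We sort the terms of (25) by the total number of derivatives falling on $g_R$.

- The terms with no derivative give $R^3\|g\|^2\big(2q_2(B,G)+q_2(G)\big)+O(R^{-\infty})$, since $e_1(u_3)=O(R^{-\infty})$.
- The terms with one derivative contain the factor $g_R\nabla g_R$, whose integral over $\xi$ vanishes.
- The terms with two or three derivatives are bounded by $CR^{-2}\cdot R^3\cdot L=C\varepsilon R^2$. Indeed, the squared form norms of $Y$ and $Y'$, integrated over $|r|\le2L$, are at most $CL$. Here $C$ does not depend on $\varepsilon$.

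We have $\|\nabla b_L\|^2=R^{-1}\|\nabla b_\varepsilon\|^2$. Adding the contributions of the three pairs to (24), and using Lemma 4, we obtain

$$q_3(\Xi_R)\le R^2\Big[D\Big(\sum_j\|\nabla_jF\|^2-6\|g\|^2\|\nabla b_\varepsilon\|^2\Big)+C\varepsilon+o(1)\Big].$$

By Lemma 5 the square bracket is at most $-D\eta+C\varepsilon+o(1)$. We fix $\varepsilon$ with $C\varepsilon<D\eta/2$ and then take $R$ large. This proves (21) and the theorem. ∎

*Proof of the Corollary.* By scaling, the function in (10) can be taken as $f(y)=\mu^{3/2}f_1(\mu y)$ with $f_1$ independent of $\mu$. We have $E_1\le0$, and completing the square gives $E_3\ge-9\alpha\lambda$. Hence, at $\alpha_c$,

$$3E_1-E_3\le9\alpha_c\lambda\le18\mu^2\|\nabla f_1\|^2,$$

which is less than $\mu$ for small $\mu$.

This strict inequality persists for $\alpha$ slightly below $\alpha_c$. There $E_2\ge2E_1$, so by Lemma 2 there is no essential spectrum below $3E_1$. By continuity in $\alpha$, the form $q_3$ remains negative on the span of any $k$ of the trial functions. ∎

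## APPENDIX A. AUXILIARY LEMMA

The following function is a regularization of Efimov's solution of the zero-range problem [E].

**LEMMA 5.** *Let $T>\pi/s_0$. There are $\eta>0$ and a real radial $g\in C_0^\infty(\mathbb R^3)$, supported in $1<2|\xi|/\sqrt3<e^T$, with the following property. For all small $\varepsilon>0$ there is a smooth, real, symmetric, translation invariant function $F$, supported in $1<\rho<e^T$, such that*

$$F=g(\xi)\,b_\varepsilon(r)\quad\text{for }|r|\le2\varepsilon,\qquad\sum_j\|\nabla_jF\|^2-6\|g\|^2\|\nabla b_\varepsilon\|^2\le-\eta .$$

*Proof.* Put $y=2\xi/\sqrt3$. Then $\Delta=2(\Delta_r+\Delta_y)$ on translation invariant functions. Define $\beta_3\in[0,\pi/2]$ by $\tan\beta_3=|r|/|y|$, and define $\beta_1,\beta_2$ by permuting the particles. Let

$$\Theta=\sum_{k=1}^3\frac{\sinh\big(s_0(\frac\pi2-\beta_k)\big)}{\sin2\beta_k},\qquad F_0=\rho^{-2}\,\psi(\log\rho)\,\Theta .$$

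Here $\psi\in C_0^\infty(0,T)$ is real and satisfies $\int(\psi'^2-s_0^2\psi^2)\,dt<0$. Such a function exists because $T>\pi/s_0$.

The function $\Theta$ is square integrable on the sphere $S^5$ and smooth away from the collisions. The spherical Laplacian maps $\varphi(\beta)/\sin2\beta$ to $(\varphi''+4\varphi)/\sin2\beta$. Away from the collisions we therefore have

$$\Delta F_0=2\rho^{-4}(\psi''+s_0^2\psi)\,\Theta .$$

With this pointwise Laplacian,

$$-\int F_0\,\Delta F_0=C\int(\psi'^2-s_0^2\psi^2)\,dt=:-2\eta<0 .\tag{26}$$

At $r=0$ we have $\beta_1=\beta_2=\pi/3$. The constant term in the expansion of $\Theta$ at $r=0$ is thus

$$-\frac{s_0}2\cosh\frac{\pi s_0}2+\frac4{\sqrt3}\sinh\frac{\pi s_0}6,$$

which vanishes by (4). Consequently, near $r=0$,

$$F_0=\frac{g(\xi)}{|r|}+F_1,\qquad g(\xi)=\frac{\sinh(\pi s_0/2)}{2|y|}\,\psi(\log|y|),$$

with $|F_1|\le C|r|$, $|\nabla F_1|\le C$ and $|\nabla^2F_1|\le C/|r|$.

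For $|r|\le4\varepsilon$ define

$$F=g\,b_\varepsilon+(1-\theta_{2\varepsilon}(r))F_1 .$$

Make the same definition near the other two pair collisions, and put $F=F_0$ elsewhere. For small $\varepsilon$ the three tubes are disjoint inside the shell $1\le\rho\le e^T$, and $F$ has the required support and symmetry.

Within this shell, the tube $|r|\le4\varepsilon$ has volume $O(\varepsilon^3)$. In it,

$$F=O(\varepsilon^{-1}),\qquad\Delta F=2g\,\Delta_rb_\varepsilon+O(\varepsilon^{-1}),$$

and $F=gb_\varepsilon$ on the support of $\Delta_rb_\varepsilon$. The tube therefore contributes $2\|g\|^2\|\nabla b_\varepsilon\|^2+O(\varepsilon)$ to $-\int F\Delta F$. Its contribution to (26) is $O(\varepsilon)$, since $F_0\Delta F_0=O(|r|^{-2})$. Summing over the three tubes gives

$$\sum_j\|\nabla_jF\|^2=-2\eta+6\|g\|^2\|\nabla b_\varepsilon\|^2+O(\varepsilon),$$

which proves the lemma. ∎
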